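\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\bR{{\mathbf R}}
\def\bC{{\mathbf C}}
\def\bA{{\mathbf A}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\def\Un{{\rm U}}
\def\ve{{\varepsilon}}
\def\diag{{\rm diag}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Hermitian polynomial matrices]{Congruence and block decomposition
of hermitian and skew-hermitian polynomial matrices over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a field of characteristic $\ne2$ and equip $F[t]$ with the
involution $t\mapsto-t$. For algebraically closed $F$, Djokovi\'c and
Szechtman proved that hermitian and skew-hermitian matrices split under
congruence into blocks of order at most two. We show that such blocks
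suffice if and only if no finite extension of $F$ carries a quaternion
division algebra. Over any $F$ we give complete congruence invariants for
isotropic matrices. Over the real field we also classify the matrices
which are indefinite at infinity, and split them into blocks of order at
most two. The remaining real matrices can be indecomposable of any order,
and their congruence reduces to congruence by constant orthogonal matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be any field of characteristic $\ne2$, let $R=F[t]$, and write
$a^*(t)=a(-t)$ for $a\in R$. The {\em even} elements ($a^*=a$) form the
subring $R_0=F[s]$, where $s=t^2$. The elements with $a^*=-a$ are
{\em odd}. For a matrix $A$ over $R$, we obtain $A^*$ by transposing $A$
and applying ${}^*$ to each entry. We call $A\in M_n(R)$ {\em hermitian}
if $A^*=A$ and {\em skew-hermitian} if $A^*=-A$. The matrices $S^*AS$ with
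$S\in\GL_n(R)$ are {\em congruent} to $A$. If none of them is a direct sum
of smaller matrices, then $A$ is {\em indecomposable}.

In answer to a question of Kac, Djokovi\'c and Szechtman
\cite[Theorems 4.3 and 4.5]{DS} proved two theorems for algebraically
closed $F$. A hermitian or skew-hermitian matrix splits under congruence
into blocks of order one and blocks of order two with zero diagonal, and
its invariant factors determine its congruence class. They showed that the
first statement holds exactly for the fields over which every even
polynomial has the form $xx^*$. All these fields are quadratically closed.
They also exhibited an indecomposable real matrix of order three. If we
allow arbitrary blocks of order two, the following problem remains.

{\em Over which fields do blocks of order at most two suffice? What
replaces the two theorems over the real field?}

Our main result (Theorem \ref{fields}) is that these blocks suffice if and
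only if $F$ satisfies the condition
\begin{itemize}
\item[(B)] Every quaternion algebra over a finite extension of $F$ is split.
\end{itemize}
It holds, for instance, for finite fields, for $\bC(x)$ and $\bC((x))$,
and for all other $C_1$-fields. Over every field violating (B) we
construct an indecomposable matrix of order three.

Over the real field, the behaviour of a nonsingular hermitian matrix $A$
depends on the complex hermitian matrices $A(iy)$ for large real $y$. If
they are indefinite, then blocks of order at most two suffice, and $A$ is
diagonalizable as soon as its invariant factors are even (Theorem
\ref{blocks}). Moreover, the invariant factors and finitely many
signatures determine the class of $A$ (Theorem \ref{local}). If they are
definite, all three statements can fail. Congruence then reduces to
congruence by constant orthogonal matrices (Theorem \ref{definite}).
Theorem \ref{local} also classifies the isotropic matrices over every
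field.

Let us indicate what we owe to earlier work. The possible invariant factors
over arbitrary fields were found by Mackey, Mackey, Mehl and Mehrmann
\cite{MMMM}. Our signatures are a version of the sign characteristic of
Gohberg, Lancaster and Rodman (see \cite{MNTX}). The passage from local to
global congruence by strong approximation is the method of Eichler and
Kneser, applied to hermitian forms over number fields by Shimura \cite{Sh}.
Strong approximation for isotropic groups is known in greater generality
than we need \cite[Corollaire 5.11]{Gi}, and Hu, Liu and Tian \cite{HLT}
used it for quadratic forms over affine curves. For anisotropic real forms
the essential input is a theorem of Yamasaki \cite{Y} on quaternion
algebras. The reduction of definite matrices follows ideas of Djokovi\'c
\cite{Dj} and Gerstein \cite{Ge}. To our knowledge, the characterization by
(B) and the classification and decomposition of indefinite real matrices
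are new.

Section 2 introduces the local invariants. Approximation is treated for
$n=2$ in Section 3 and for all $n$ in Section 4. Normal forms are obtained
in Section 5, and the necessity of (B) in Section 6. The last section deals
with complex conjugation.

\section{Preliminaries}

If $A$ is skew-hermitian, then $tA$ is hermitian, and this operation
respects congruence and direct sums. The radical of the form
$f_A(v,w)=v^*Aw$ is a direct summand of $R^n$. Hence $A$ is congruent to
$0\oplus A'$, with $A'$ nonsingular and unique up to congruence. From now
on, the matrices to be classified are hermitian with nonzero determinant.
We often write $f$ for $f_A$, and $\la a_1,\ldots,a_n\ra$ for a diagonal
form.

Put $K=F(t)$ and $k=F(s)$. We say that $A$ is {\em isotropic} if
$f(v,v)=0$ for some nonzero $v\in K^n$. We call $A$ {\em indefinite} if it
is isotropic over $K_\infty=F((1/t))$, and {\em definite} otherwise. Every
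nonzero element of $k$ is a constant times a norm $xx^*$ from $K_\infty$.
So a diagonalization over $K$ gives $A\cong\la c_1,\ldots,c_n\ra$ over
$K_\infty$, with $c_l\in F^\times$. Comparing leading terms shows that $A$
is definite if and only if $\sum c_l\xi_l^2$ is anisotropic over $F$. For
$F=\bR$, this means that $A(iy)$ is definite for all large real $y$.

For a prime $p$ of $R_0$, let $O_p$ and $k_p$ be the completions of $R_0$
and $k$, and put $R_p=R\otimes_{R_0}O_p$ and $K_p=K\otimes_kk_p$. A prime
$p\ne s$ is either {\em inert}, i.e., prime in $R$, or {\em split}. In the
split case $R_p=O_p\times O_p$, and ${}^*$ interchanges the factors. If $p$
is inert and $a\in R_0$ is prime to $p$, we say that $a$ is a {\em norm
modulo $p$} if the quaternion algebra $(s,a)$ over $R_0/pR_0$ is split. By
Hensel's lemma, this holds if and only if $a$ is a norm from $K_p$.

The {\em homogeneous primes} of $R$ are $t$ and the inert primes. Let
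$\pi$ be one of them. We recall the Jordan splitting at $\pi$ (cf.\
\cite{Ja}). Over the localization $R_{(\pi)}$, an entry of $A$ of least
valuation lies in a principal submatrix of order one or two which splits
off. If $\pi\ne t$, an elementary congruence moves the least valuation to
the diagonal, so order one suffices. Thus $A$ is congruent over
$R_{(\pi)}$ to
\begin{equation}\label{jordan}
A_0\oplus\pi A_1\oplus\pi^2A_2\oplus\cdots,
\end{equation}
with each $A_e$ invertible or empty.

We call the reductions of the $A_e$ modulo $\pi$ the {\em residual forms}
of $A$ at $\pi$, and consider them up to isometry. They are invariants of
$A$, even over the completion. Indeed, the $e$-th one is the nondegenerate
quotient of the form $\pi^{-e}f\bmod\pi$ on
$\{v:f(v,R^n)\subseteq\pi^eR\}$. For $\pi\ne t$ they are hermitian forms
over $R/\pi R$. For $\pi=t$ they are bilinear forms over $F$, symmetric for
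even $e$ and alternating for odd $e$.

\begin{lemma}\label{hensel}
If $p$ is not split, then $A$ is determined up to congruence over $R_p$ by
its residual forms at the prime $\pi$ of $R$ dividing $p$. If $p$ is split,
then $A$ is diagonalizable over $R_p$ and is determined there by its
invariant factors.
\end{lemma}

\begin{proof}
In the first case it suffices to compare two invertible blocks $A_e$ and
$B_e$ with $B_e\equiv A_e\pmod\pi$. The matrix $X=A_e^{-1}B_e$ satisfies
$X^*A_e=A_eX$. So does its square root $S$ given by the binomial series,
whence $S^*A_eS=B_e$. In the second case $A=(M,M^T)$ with $M\in M_n(O_p)$,
and congruence of $A$ amounts to equivalence of $M$.
\end{proof}

We shall use three classical results; see \cite{J} for the first and
\cite[Chapters VI and IX]{L} for the others.

{\em Jacobson's theorem.} A hermitian form $f$ over a quadratic field
extension is determined by its {\em trace form} $v\mapsto f(v,v)$, which is
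a quadratic form over the fixed field.

{\em Springer's theorem.} Let $\varphi=\varphi_1\perp p\varphi_2$ be a
quadratic form over $k_p$, where the $\varphi_l$ are diagonal with unit
entries. It is anisotropic if and only if the reductions of $\varphi_1$
and $\varphi_2$ are. Their Witt classes, the first and second
{\em residues}, depend only on the Witt class of $\varphi$.

{\em Milnor's theorem.} A Witt class over $F(s)$ whose second residue
vanishes at every prime of $F[s]$ comes from $F$. By Springer's theorem,
such a class is zero if it is zero over $F((s))$.

\begin{lemma}\label{rational}
Suppose that $A$ and $B$ have the same invariant factors, and the same
residual forms at the homogeneous primes dividing $t\det(A)$. Then they are
congruent over $K$ and over every $R_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{hensel}, they are congruent over $R_p$ if $p$ is split or
divides $s\det(A)$. At the other primes both trace forms are unimodular.
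Hence the difference of the trace forms has no nonzero second residue, and
it vanishes over $F((s))$. By the theorems of Milnor and Jacobson, $A$ and
$B$ are congruent over $K$.

At an inert prime $p\nmid\det(A)$, the first residues of the trace forms
are the classes of the trace forms of $A\bmod p$ and $B\bmod p$. These two
reductions are therefore isometric, and Lemma \ref{hensel} applies again.
\end{proof}

Let $V$ be a nondegenerate hermitian space over $K$ and $L$ an $R$-lattice
spanning $V$. Their completions are denoted by $V_p$ and $L_p$. A lattice
is determined by its completions, and finitely many of them may be changed
arbitrarily. Let $\SU(V)_\bA$ be the group of all
$(\sigma_p)\in\prod_p\SU(V_p)$ such that $\sigma_pL_p=L_p$ for almost all
$p$. The principal congruence subgroups of $\prod_p\SU(L_p)$ form a basis
of neighbourhoods of $1$. Neither the group nor its topology depends on
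$L$. We say that $V$ has {\em strong approximation} if $\SU(V)$ is dense in
$\SU(V)_\bA$.

\section{The case $n=2$}

For finite $F$ the next proposition is Eichler's theorem
\cite[Th\'eor\`eme III.4.3]{V}. For $F=\bR$ it is a reformulation of
Yamasaki's theorem \cite{Y}. We include a short proof of the real case.

\begin{proposition}\label{plane}
If $F$ is finite or $F=\bR$, then every indefinite hermitian plane $W$ has
strong approximation.
\end{proposition}

\begin{proof}
After scaling, $W=\la1,c\ra$. The matrices
$\left(\begin{smallmatrix}x&-cy^*\\y&x^*\end{smallmatrix}\right)$ with
$x,y\in K$ form a quaternion algebra $D$ over $k$, which splits at
infinity. Its group $D^1$ of elements of norm one is $\SU(W)$. For finite
$F$ we now apply Eichler's theorem.

Let $F=\bR$. By Tsen's theorem $D$ splits over $\bC(s)$. So it contains an
order
$$
\Lambda=\bC[s]\oplus\bC[s]j,\qquad j^2=-b,\quad jP=\bar Pj,
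$$
where $0\ne b\in R_0$ and the bar conjugates coefficients. The norm of
$P+Qj$ is $P\bar P+bQ\bar Q$. Since $D$ splits at infinity, $b(x)<0$ for
all real $x$ with $|x|$ large.

Fix a nonzero multiple $m\in R_0$ of $b$. Let $G$ be the real Lie group of
elements $P+Qj\in\Lambda/m\Lambda$ of norm one for which $P$ is constant
modulo $b$. Its Lie algebra lies in the image $\mathfrak g$ of
$(\bR+bR_0)i+\bC[s]j$. Let $\Delta$ be the intersection of $G$ with the
image of $\Lambda^1$. Let $\mathfrak h$ be the set of tangent vectors at
$1$ to smooth curves lying in $\Delta$. It is a real vector space stable
under conjugation by $\Delta$, and hence a Lie algebra. We claim that
$\mathfrak h=\mathfrak g$.

For $g=P+Qj\in\Lambda^1$, the curve $\theta\mapsto ge^{i\theta}g^{-1}$ maps
into $\Delta$. Hence $\mathfrak h$ contains $i$ and
$$
gig^{-1}=(P\bar P-bQ\bar Q)i-2iPQj.
$$
Taking brackets with $i$, we get $\bC PQj\subseteq\mathfrak h$. Let
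$\lambda\in\bC$ be a root of $m$ of multiplicity $\mu$, let
$1\le e\le\mu$, and put $Q=\delta m/(s-\lambda)^e$. For small $\delta>0$
the polynomial $1-bQ\bar Q$ is prime to $m$. It is also positive on $\bR$,
because $b$ is positive only on a bounded set. So it equals $P\bar P$ with
$P$ prime to $m$. As $\lambda$ and $e$ vary, the resulting products $PQ$
form a basis of $\bC[s]/(m)$, as their orders of vanishing show. Thus
$\mathfrak h$ contains the image of $\bC[s]j$. Since
$[Qj,j]=b(\bar Q-Q)$, the claim follows. By the inverse function theorem,
$\Delta$ contains the identity component of $G$.

The group of elements of $\Lambda/m\Lambda$ of norm one which are
$\equiv1\pmod b$ is connected. We check this on each factor
$\Lambda/p^e\Lambda$. An element $g\equiv1\pmod p$ is joined to $1$ by
$\exp(\theta\log g)$. If $p\nmid b$, the group modulo $p$ is $\SU_2$,
$\SL_2(\bR)$ or $\SL_2(\bC)$. It is generated by exponentials of elements
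of trace zero, and these lift. As $m$ was arbitrary, the adelic closure $H$
of $D^1$ contains
$$
\Omega=\Bigl\{g\in\prod_p\Lambda_p^1:\ g\equiv1\pmod b\Bigr\}.
$$

The quadric $D^1$ has a rational point, so it is dense in every finite
product of the groups $D_p^1$. Let $p\nmid b$. Then $H\cap D_p^1$ contains
$\Lambda_p^1$ and is normalized by $D^1$, so it is an open normal subgroup
of $D_p^1$. If $D_p$ splits, it must be all of $\SL_2(k_p)$. Otherwise the
norm is anisotropic modulo $p$, and $D_p^1=\Lambda_p^1$. Hence $H$ contains
every adele whose components at the divisors of $b$ are those of an element
of $\Omega$. Every adele is the product of an element of $D^1$ and one of
these.
\end{proof}

\section{Local congruence implies congruence}

We first pass from planes to spaces of any dimension. We use two generation
theorems \cite[Chapter II, \S\S3 and 5]{Di} for a nondegenerate hermitian
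space over a quadratic extension of an infinite field of characteristic
$\ne2$. The unitary group is generated by the quasi-reflections
$$
\rho_{v,\eta}(x)=x+(\eta-1)\frac{f(v,x)}{f(v,v)}\,v,\qquad
f(v,v)\ne0,\quad\eta\eta^*=1.
$$
If the space is isotropic, the special unitary group is generated by the
unitary transvections. Both statements also hold for $V_p$ when $p$ is
split. They then say that $\GL_n(k_p)$ is generated by dilations and
$\SL_n(k_p)$ by transvections.

\begin{proposition}\label{approx}
A nondegenerate hermitian space $V$ has strong approximation if it is
isotropic, or if it is indefinite and $F$ is finite or $F=\bR$.
\end{proposition}

\begin{proof}
Let $H$ be the closure of $\SU(V)$. The factors $\SU(V_p)$ generate a dense
subgroup of $\SU(V)_\bA$, so it is enough to show that $H$ contains each of
them.

Let $V$ be isotropic. For an isotropic vector $v\in V$ and $\lambda\in k$,
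consider the transvection $x\mapsto x+t\lambda f(v,x)v$. By the Chinese
remainder theorem, $k$ is dense in the restricted product of the $k_p$.
Hence $H\cap\SU(V_p)$ contains these transvections for all
$\lambda\in k_p$. By stereographic projection, the isotropic vectors of $V$
are dense among those of $V_p$. So $H$ contains all unitary transvections
of $V_p$, and therefore $\SU(V_p)$.

In the other case, let
$\sigma=\rho_{v_1,\eta_1}\cdots\rho_{v_r,\eta_r}\in\SU(V_p)$ and put
$\zeta_l=\eta_1\cdots\eta_l$. As $\zeta_r=\det\sigma=1$, we have
$$
\sigma=\prod_{l=1}^{r-1}\rho_{v_l,\zeta_l}\,\rho_{v_{l+1},\zeta_l}^{-1}.
$$
Thus it suffices to treat $\rho_{v,\zeta}\rho_{w,\zeta}^{-1}$. Choose
$v',w'\in V$ close to $v,w$ at $p$, and close to a basis of a hyperbolic
plane at infinity. They span a nondegenerate indefinite plane $W$. By
Proposition \ref{plane},
$$
\rho_{v',\zeta}\,\rho_{w',\zeta}^{-1}\in\SU(W_p)\subseteq H.
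$$
Since $H$ is closed, it contains $\rho_{v,\zeta}\rho_{w,\zeta}^{-1}$.
\end{proof}

\begin{theorem}\label{local}
Let $A,B\in M_n(R)$ be nonsingular hermitian matrices. Assume that $A$ is
isotropic, or that $A$ is indefinite and $F$ is finite or $F=\bR$. Then $A$
and $B$ are congruent if and only if they have the same invariant factors
and the same residual forms at the homogeneous primes dividing $t\det(A)$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold. By Lemma
\ref{rational}, $A$ and $B$ are Gram matrices of lattices $L$ and $M$ in
one space $V$, and $M_p=\sigma_pL_p$ with $\sigma_p\in\Un(V_p)$. We shall
arrange that $\det\sigma_p=1$ for all $p$.

Let $g\in K^\times$ be the determinant of a linear map taking $L$ onto $M$.
Then $\det\sigma_p\in gR_p^\times$ for all $p$, so $gg^*$ is constant.
Writing $g=a/c$ in lowest terms, we see that $a$ is a constant multiple of
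$c^*$. After multiplying $g$ by a constant, we have $gg^*=1$. The unit
$g^{-1}\det\sigma_s$ has norm one, so it is $\equiv\pm1\pmod t$. We choose
the sign of $g$ so that it is $\equiv1$. Now replace $M$ by
$\rho_{v,g}^{-1}M$, for some anisotropic $v\in V$. Then each
$\eta_p=\det\sigma_p$ is a unit of norm one, and $\eta_s\equiv1\pmod t$.

For $p\ne s$ the lattice $L_p$ has an orthogonal basis. Multiplying one
basis vector by $\eta_p$ is an isometry of $L_p$ of determinant $\eta_p$.
The lattice $L_s$ has an orthogonal summand of rank one or two. We multiply
this summand by $\eta_s$ or, respectively, by the square root of $\eta_s$
which is $\equiv1\pmod t$. This root also has norm one. Composing
$\sigma_p$ with the inverses of these isometries, we obtain
$\sigma_p\in\SU(V_p)$.

We may take $\sigma_p=1$ whenever $L_p=M_p$. By Proposition \ref{approx}
there is $\gamma\in\SU(V)$ with $\gamma L_p=\sigma_pL_p$ for all $p$. Hence
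$\gamma L=M$.
\end{proof}

If $F$ is algebraically closed, every matrix of order $\ge2$ is isotropic,
there are no inert primes, and the residual forms at $t$ are determined by
their ranks. So we recover \cite[Theorem 4.5]{DS}. If $F=\bR$, the inert
primes are the $t^2+y^2$ with $y>0$. Each residual form is then
alternating, or is determined by its rank and signature.

\section{Normal forms under congruence}

We begin with a consequence of the condition (B).

\begin{lemma}\label{isotropy}
If $F$ satisfies {\rm(B)}, every hermitian matrix of order $\ge3$ is
isotropic.
\end{lemma}

\begin{proof}
It suffices to consider $\la1,a,b\ra$ with $a,b\in k^\times$. By (B),
ternary quadratic forms over each $R_0/pR_0$ are isotropic. By Springer's
theorem, the Pfister form
$\la1,-s\ra\otimes\la1,a\ra\otimes\la1,b\ra$ is isotropic, hence
hyperbolic, over each $k_p$. By Milnor's theorem it is hyperbolic over $k$.
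Its six-dimensional subform $\la1,-s\ra\otimes\la1,a,b\ra$ is therefore
isotropic, and this is the trace form of $\la1,a,b\ra$.
\end{proof}

The determinantal ideals of a hermitian matrix are stable under ${}^*$, so
each invariant factor is even or odd.

\begin{theorem}\label{blocks}
Let $A\in M_n(R)$ be hermitian and nonsingular. Assume that $F$ satisfies
{\rm(B)} and $n\ge3$, or that $F=\bR$ and $A$ is indefinite. Then $A$ is
congruent to a direct sum of blocks of the following two kinds, where
$e\ge0$ and $a,b\in R_0$:
\begin{itemize}
\item[(i)] $(tt^*)^e(a)$, with $a(0)\ne0$;
\item[(ii)]
$(tt^*)^e\left(\begin{array}{cc}a+b&ta\\-ta&-t^2a\end{array}\right)$,
with $a(0)=1$ and $b(0)=-1$.
\end{itemize}
The number of blocks {\rm(ii)} is half the number of odd invariant factors.
In particular, $A$ is diagonalizable if and only if all its invariant
factors are even.
\end{theorem}

\begin{proof}
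The block (ii) is $t^{2e+1}$ times a matrix whose value at $0$ is
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It also
equals
$$
S^*\diag(a,b)S,\qquad
S=t^e\left(\begin{array}{cc}1&t\\1&0\end{array}\right).
$$
Diagonalize the symmetric residual forms of $A$ at $t$, and split the
alternating ones into planes. This fixes a list of block types and
exponents, and constants $c_1,\ldots,c_n\in F^\times$, each block (ii)
receiving the pair $1,-1$. They have the following property. If
$a_1,\ldots,a_n\in R_0$ satisfy $a_l(0)=c_l$, then the direct sum $B$ of
the blocks formed from the $a_l$ has the same residual forms at $t$ as $A$.
For $p\ne s$, the matrix $B$ is congruent over $R_p$ to
$\diag(a_1,\ldots,a_n)$. It remains to choose the $a_l$ so that Theorem
\ref{local} applies. Let $f_1,\ldots,f_n$ be the invariant factors of $A$.

Suppose that (B) holds. Obtain $a_l$ from $f_l$ by removing the power of
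$t$ and scaling so that $a_l(0)=c_l$. Then $B$ has the invariant factors of
$A$. Modulo an inert prime every unit of $R_0/pR_0$ is a norm, so the
residual forms there are determined by their ranks. As $A$ is isotropic by
Lemma \ref{isotropy}, it is congruent to $B$.

Now let $F=\bR$. Let $p_j=t^2+y_j^2$, with $0<y_1<\cdots<y_m$, be the inert
primes dividing $\det(A)$. The residual forms of $A$ at $p_j$ are those of
a matrix
$$
\diag(\ve_{j1}p_j^{e_{j1}},\ldots,\ve_{jn}p_j^{e_{jn}}),\qquad
\ve_{jl}=\pm1.
$$
For $y>0$ the signature of $A(iy)$ can change only at the $y_j$. Evaluating
(\ref{jordan}) near $iy_j$, we find that it is $\sum_l\ve_{jl}$ just below
$y_j$, and $\sum_l(-1)^{e_{jl}}\ve_{jl}$ just above $y_j$. For small $y$ it
is $\sum_l{\rm sign}(c_l)$, since the alternating residual forms at $t$
contribute zero. Hence we can reorder the diagonal entries, successively
for $j=1,\ldots,m$, so that
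$$
\ve_{1l}={\rm sign}(c_l),\qquad\ve_{j+1,l}=(-1)^{e_{jl}}\ve_{jl}.
$$
Let $h_l$ be the product of the split primes in $f_l$, with multiplicities.
It has no zero on the imaginary axis. Put
$$
a_l=c_l\,\frac{h_l}{h_l(0)}\prod_{j=1}^m(p_j/y_j^2)^{e_{jl}}.
$$
Then $B$ has the invariant factors of $A$, and the value of
$a_l/p_j^{e_{jl}}$ at $iy_j$ has sign $\ve_{jl}$. By Theorem \ref{local},
$A$ and $B$ are congruent.

The last two assertions follow by counting the odd powers of $t$ in the
invariant factors.
\end{proof}

We turn to definite matrices, over an arbitrary field. Call a hermitian
matrix $A=(a_{lj})$ {\em reduced} if there are integers
$0\le d_1\le\cdots\le d_n$ such that $\deg a_{ll}=2d_l$, and
$\deg a_{lj}<2d_l$ for $l<j$. The next theorem adapts the reduction theory
of \cite{Dj,Ge}.

\begin{theorem}\label{definite}
Every definite matrix is congruent to a reduced one. If $A$ and $S^*AS$ are
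definite and reduced, with $S\in\GL_n(R)$, then they have the same integers
$d_l$, the matrix $S$ is constant, and $s_{lj}=0$ unless $d_l=d_j$.
\end{theorem}

\begin{proof}
If $v,w\in K^n$ are orthogonal, the leading terms of $f(v,v)$ and $f(w,w)$
cannot cancel. Otherwise $-f(v,v)/f(w,w)$ would be a norm from $K_\infty$,
and $A$ would be indefinite.

Choose a basis $e_1,\ldots,e_n$ of $R^n$ for which the sequence
$2d_l=\deg f(e_l,e_l)$ is lexicographically least. This sequence is
nondecreasing. Suppose that the Gram matrix $A'$ of $e_1,\ldots,e_{j-1}$ is
reduced. Write $e_j=u+\sum_{l<j}x_le_l$, with $x_l\in K$ and $u$ orthogonal
to these $e_l$. By the first paragraph, $\deg f(u,u)\le2d_j$. Modify $e_j$
by removing the polynomial parts of the $x_l$, so that $\deg x_l<0$. The
new entries $a_{lj}$, $l<j$, are those of $A'x$, so $\deg a_{lj}<2d_l$. The
new entry $a_{jj}=f(u,u)+x^*A'x$ has degree at most $2d_j$, and equality
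holds by minimality. The first assertion follows by induction on $j$.

Let $A$ be definite and reduced, and let $c_l(tt^*)^{d_l}$ be the leading
term of $a_{ll}$. In the basis $t^{-d_l}e_l$ the Gram matrix is
$\diag(c_l)$ modulo $1/t$. As in Lemma \ref{hensel}, it is congruent to
$\diag(c_l)$ over $K_\infty$. So $\sum c_l\xi_l^2$ is anisotropic, and
$$
\deg f(v,v)=2\max_l(\deg x_l+d_l)\qquad\text{for }v=\sum x_le_l.
$$
Hence the vectors of $R^n$ with $\deg f(v,v)<2d$ generate the module
$M_d=\sum_{d_l<d}Re_l$. Those with $\deg f(v,v)\le2d$ lie in $U_d+M_d$,
where $U_d=\sum_{d_l=d}Fe_l$. For $u\in U_d$ and $0\ne w\in M_d$ we have
$\deg f(w,u)<\deg f(w,w)$, and so $\deg f(w,u+w)=\deg f(w,w)$. It follows
that $U_d$ consists of the $v\in R^n$ such that
$$
\deg f(v,v)\le2d,\qquad
\deg f(w,v)<\deg f(w,w)\quad\text{for all }0\ne w\in M_d.
$$
Thus the spaces $U_d$ do not depend on the reduced basis, which proves the
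second assertion.
\end{proof}

For $F=\bR$ we can scale the basis so that the $c_l$ are all $1$ or all
$-1$. Then $S$ is orthogonal. Together, Theorems \ref{local} and
\ref{definite} cover all matrices over the real field and over finite
fields.

Indefiniteness cannot be omitted from Theorem \ref{local}. The real
matrices
$$
\left(\begin{array}{cc}t^2-\alpha&\beta t\\-\beta t&t^2-\alpha^{-1}
\end{array}\right),\qquad\alpha\ge1,\quad\beta=\sqrt{\alpha+\alpha^{-1}},
$$
all have invariant factors $1,t^4+1$ and are negative definite at $t=0$. So
they have the same invariants. By Theorem \ref{definite} they are pairwise
incongruent, since their constant terms have different eigenvalues. The
next proposition shows that it cannot be omitted from Theorem \ref{blocks}
either.

\begin{proposition}\label{real}
If $F$ is formally real, there are indecomposable hermitian matrices of
every order.
\end{proposition}

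\begin{proof}
Let $N$ be the skew-symmetric tridiagonal matrix with superdiagonal entries
$1$, and let $T=\diag(1,2,\ldots,n)$. The matrix $A=t^2I_n+tN+T$ is
definite and reduced. Suppose that it is congruent to $A_1\oplus A_2$. We
may take $A_1$ and $A_2$ reduced, and then their direct sum is reduced
after a permutation of the basis. By Theorem \ref{definite}, $F^n$ is the
direct sum of two nonzero subspaces which are orthogonal for each of $I_n$,
$T$ and $N$. Orthogonality for $I_n$ and $T$ makes them $T$-invariant, so
they are spanned by standard basis vectors. Then they are not orthogonal
for $N$, a contradiction.
\end{proof}

\section{The fields for which blocks of order two suffice}

A field violating (B) need not have an anisotropic ternary quadratic form
of its own, so we cannot rely on definite matrices. We shall instead build
a lattice of rank three whose local splittings are incompatible. This takes
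three lemmas. The first is a known fact about quadratic forms (cf.\
\cite{EL}).

\begin{lemma}\label{sqrt}
If $F$ is not formally real and violates {\rm(B)}, then some finite
separable extension of $F$ containing $\sqrt{-1}$ carries a quaternion
division algebra.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a division algebra over a finite extension $E$. In
characteristic $\ell>0$, raising $a$ and $b$ to a power of $\ell$ does not
change their square classes. So we may assume that $E/F$ is separable.

Suppose that all quaternion algebras over $E'=E(\sqrt{-1})$ split, and let
$N\subseteq E^\times$ be the group of norms from $E'$. For $c\in E^\times$,
every element of $E'$ is a norm from $E'[X]/(X^2-c)$. By transitivity of
norms, $(w,c)$ splits over $E$ for all $w\in N$. If $w\in N$ and $w\ne-1$,
then both $(w,1+w)$ and $(-w,1+w)$ split. So $(-1,1+w)$ splits, i.e.,
$1+w\in N$. Thus $N\cup\{0\}$ is closed under addition. Since every element
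of $E$ is a sum of squares, $N=E^\times$. Hence $(a,b)$ splits, a
contradiction.
\end{proof}

\begin{lemma}\label{generic}
Let $F$ be infinite and $E/F$ finite and separable. Let
$g,m,P_0,Q\in E[s]$, with $m$ monic, $gQ\ne0$, and $P_0^2-gQ^2$ prime to
$m$. Then there is $P\equiv P_0\pmod m$ such that $h=P^2-gQ^2$ is monic of
even degree and $N_{E/F}(h)$ has no multiple root.
\end{lemma}

\begin{proof}
Take $P=P_0+m(s^M+c_1s+c_0)$ with $M$ large. Then $h$ is monic of even
degree and prime to $m$. First let $(c_0,c_1)$ range over $\overline F^2$.
If $x\in\overline F$ and $m(x)\ne0$, the map
$(c_0,c_1)\mapsto(P(x),P'(x))$ is an affine bijection. So the equation
$h(x)=0$ defines a curve in $\overline F^2$. If also $g(x)Q(x)\ne0$, the
equations $h(x)=h'(x)=0$ have at most two solutions. Hence, for $(c_0,c_1)$
outside a curve, the roots of $h$ are simple and avoid any given finite
set.

Apply this in turn to the conjugates of the data under the $F$-embeddings
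of $E$ in $\overline F$, with independent parameters. It shows that the
discriminant of the product of the conjugates of $h$ is a nonzero
polynomial function on $(E\otimes_F\overline F)^2$. As $F$ is infinite, it
does not vanish identically on $E^2$.
\end{proof}

The next lemma produces the primes at which a prescribed summand will be
excluded.

\begin{lemma}\label{prime}
Let $m\in R_0$ be monic, divisible by $s$, and without multiple roots. Let
$d,g\in R_0$ divide $m$, and let $q$ be an inert prime dividing $d$ but not
$g$. Suppose that, modulo $q$, the element $-1$ is a square and $g$ is not
a norm. Then there is an inert prime $r\nmid m$ such that $-1$ and $g$ are
squares in $R_0/rR_0$, while $d$ is not a norm modulo $r$.
\end{lemma}

Here and below, squares modulo a prime $q$ are taken in $R_0/qR_0$.

\begin{proof}
Let $\theta$ be the class of $s$ in $E_0=R_0/qR_0$. Since
$(\theta,g(\theta))$ is a division algebra over $E_0$, the field $F$ is
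infinite. Put $\beta=\sqrt{g(\theta)}$ and $E=E_0(\beta)$. Then
$(\theta,\beta)$ is a division algebra over $E$. Indeed, if $\beta$ were a
norm from $E[X]/(X^2-\theta)$, then $N_{E/E_0}(\beta)=-g(\theta)$ would be
a norm from $E_0(\sqrt\theta)$, and so would $g(\theta)$.

Choose $P_0,Q\in E[s]$, $Q\ne0$, such that
$$
P_0(\theta)=\frac{\beta+1}2,\qquad Q(\theta)=\frac{\beta-1}{2\beta},
$$
and $P_0\equiv1$, $Q\equiv0$ modulo $m/(s-\theta)$. Let $h=P^2-gQ^2$ be
given by Lemma \ref{generic}. Then $h(\theta)=\beta$. Moreover, $h$ is a
square in the completions of $E(s)$ at infinity and at the prime factors of
$m/(s-\theta)$. Consider the quadratic form
$$
\varphi=\la1,-s\ra\otimes\la1,-d\ra\otimes\la1,-h\ra
$$
over $E(s)$. Its second residue at $s-\theta$ is similar to the norm form
of $(\theta,\beta)$, and so is nonzero. Hence its Witt class does not come
from $E$. By Milnor's theorem in the variable $1/(s-\theta)$, it has a
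nonzero second residue at some other place. This place can only be a prime
factor of $h$. If $x$ is a root of that factor, then $(x,d(x))$ is a
division algebra over $E(x)$.

The characteristic polynomial of $x$ acting on the $F$-space $E(x)$ divides
$N_{E/F}(h)$, so it has no multiple root. Therefore $F(x)=E(x)$, and this
field contains $\sqrt{-1}$. Since $x$ is a simple root of $h$, we have
$Q(x)\ne0$, and $g(x)=(P(x)/Q(x))^2$. Finally $m(x)\ne0$. We take for $r$
the minimal polynomial of $x$ over $F$. It is inert because $x$ is not a
square in $F(x)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{fields}
The following conditions on a field $F$ of characteristic $\ne2$ are
equivalent:
\begin{itemize}
\item[(i)] Every hermitian or skew-hermitian matrix over $F[t]$ is
congruent to a direct sum of matrices of order at most two.
\item[(ii)] No hermitian matrix of order three over $F[t]$ is
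indecomposable.
\item[(iii)] $F$ satisfies {\rm(B)}.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{blocks} and the reductions of Section 2 show that (iii)
implies (i), and (i) obviously implies (ii). Suppose that (B) fails. We
must construct an indecomposable matrix of order three. By Proposition
\ref{real}, we may assume that $F$ is not formally real.

By Lemma \ref{sqrt} there is a division algebra $(\theta,u)$ over a finite
separable extension $E$ containing $\sqrt{-1}$. In particular $F$ is
infinite. After multiplying $\theta$ by a sufficiently general square, we
have $E=F(\theta)$. In this proof we scale the primes of $R_0$ other than
$s$ to have constant term $1$. Let $p$ be the prime with root $\theta$. It
is inert.

Since $\sqrt{-1}\in E$, the element $u$ is a sum of two squares in $E$.
Lemma \ref{generic}, applied over $F$ with $g=-1$, gives a polynomial
$a=P^2+Q^2\in R_0$ without multiple roots such that $a(0)=1$ and
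$a(\theta)=u$. Here we regard $a$ as a polynomial in $s$. No prime factor
of $a$ divides $Q$, since its square would then divide $a$. So $-1$ is a
square modulo every prime factor of $pa$. Let $\Sigma$ consist of $p$ and
of those inert factors of $a$ modulo which $p$ is not a norm. Put
$$
V=\la p,a,pa\ra.
$$
We record three facts about this hermitian space.

First, $V$ does not represent $1$. Indeed, $\pm a$ are not norms modulo
$p$, so $\la-1,a\ra\perp p\la1,a\ra$ is anisotropic over $K_p$.

Second, let $q$ be a prime such that $-1$ and one of $p,a$ are norms from
$K_q$. Then, for some $y$,
$$
V_q\cong\la1,y,-y\ra\cong\la1,1,-1\ra\cong\la1,1,1\ra.
$$
This applies to the factors of $a$ outside $\Sigma$. We also have
$V_s\cong\la1,1,1\ra$, because $p(0)=a(0)=1$.

Third, let $d\ne1$ be a product of distinct primes of $\Sigma$, and choose
a prime $q$ dividing $d$. Apply Lemma \ref{prime} with $m$ the monic
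scalar multiple of $spa$, taking $g=a$ if $q=p$ and $g=p$ otherwise. We
obtain an inert prime $r_d\nmid spa$ modulo which $d$ is not a norm. By the
second fact, $V_{r_d}\cong\la1,1,1\ra$.

There are only finitely many $d$. Hence there is a lattice $L$ in $V$ such
that
\begin{align*}
L_s&\cong\la1,tt^*,(tt^*)^2\ra,\\
L_r&\cong\la1,r^2,r^4\ra&&\text{if $r$ is one of the $r_d$},\\
L_q&\cong\la1,1,1\ra&&\text{if $q\mid a$ and $q\notin\Sigma$},
\end{align*}
and which agrees with the standard lattice $\la p,a,pa\ra$ at all other
primes. Its Gram matrix lies in $M_3(R)$.

If this matrix were decomposable, $L$ would have an orthogonal summand
$Rv$. Put $z=f(v,v)\in R_0$. At each prime, the valuation of $z$ is that of
an invariant factor of $L$. It is therefore $0$ or $1$ on $\Sigma$, even at
the $r_d$, and zero at all other primes different from $s$. So
$$
z=c\,d\,xx^*,
$$
where $c\in F^\times$, $x\in R$, and $d$ is a product of distinct primes of
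$\Sigma$. The nonzero residual forms of $L$ at $t$ and at the $r_d$ have
rank one. At each of these primes, the residual form of $Rv$ must be one of
them. Thus $z$ is a norm from $K_s$ and from each $K_{r_d}$. As $d(0)=1$,
the condition at $s$ shows that $c$ is a square, and we may take $c=1$. If
$d\ne1$, then $z$ is not a norm from $K_{r_d}$. If $d=1$, then $V$
represents $1$. Both cases are impossible, so the Gram matrix of $L$ is
indecomposable.
\end{proof}

\section{Comments on complex conjugation}

The method of Sections 2--5 also applies to $\bC[t]$ with the involution
which fixes $t$ and conjugates the coefficients. No prime ramifies in this
case, and the blocks of order two disappear.

\begin{theorem}
Let $A\in M_n(\bC[t])$ have hermitian coefficient matrices and nonzero
determinant. Suppose that $A(x)$ is indefinite for all real $x$ with $|x|$
large. Then $\bar S^TAS$ is diagonal for some $S\in\GL_n(\bC[t])$.
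\end{theorem}

\begin{proof}
Diagonalize $A$ over $\bC(t)$. Suppose that the entries of even degree had
leading coefficients of one sign, and that the same held for those of odd
degree. Then $A(x)$ would be definite near $+\infty$ or near $-\infty$. So
two entries have degrees of the same parity and leading coefficients of
opposite signs. Hence $A$ is isotropic over $\bC((1/t))$.

Now take $R=\bC[t]$ and $R_0=\bR[t]$. The linear primes of $R_0$ are inert
and the quadratic ones split. Lemmas \ref{hensel} and \ref{rational} hold
with the same proofs, the prime $t$ replacing $s$. So do Propositions
\ref{plane} and \ref{approx} for indefinite spaces, since an indefinite
plane again gives a quaternion algebra over $\bR(t)$ which splits at
infinity. In the proof of Theorem \ref{local} every $L_p$ now has an
orthogonal basis, and the special treatment of $s$ is omitted. Thus that
theorem applies to $A$.

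Let $x_1<\cdots<x_m$ be the real roots of $t\det(A)$. At $x_j$ the residual
forms of $A$ are those of a diagonal matrix with entries
$\ve_{jl}(x_j-t)^{e_{jl}}$, where $\ve_{jl}=\pm1$. Comparing signatures as
in Theorem \ref{blocks}, we order the entries so that
$\ve_{j+1,l}=(-1)^{e_{jl}}\ve_{jl}$. Let $h_l\in\bR[t]$ be the largest
monic divisor of the $l$-th invariant factor having no real root. The
diagonal matrix with entries $\ve_{1l}h_l\prod_j(x_j-t)^{e_{jl}}$ has the
same invariants as $A$, and so it is congruent to $A$.
\end{proof}

For the involution $t\mapsto-t$, one case of the congruence problem is not
covered by our results. It is that of matrices which are indefinite but not
isotropic, over an infinite field other than $\bR$.

\end{document}
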